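\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\rI}{\rho^\ast_{\mathrm{I}}}
\newcommand{\rNI}{\rho^\ast_{\mathrm{NI}}}
\newcommand{\nK}[1]{\|#1\|_{\mathrm{K}}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}:}
\allowdisplaybreaks

\title{Testing Shape Constraints under Local Differential Privacy}
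\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many individuals are needed to decide, under $\varepsilon$-local differential privacy, whether a distribution on $d$ ordered categories has a prescribed shape or is $\rho$-far in $L_1$ from having it. For every class of unimodal distributions that contains the uniform distribution, including the monotone and log-concave classes, the optimal sample size is of exact order $d/(\rho\varepsilon)^2$ once $\rho\geq d^{-1/2}\log^{5/2}d$. This improves by a factor of $d$ on the bound obtained by estimating the distribution. For distributions with at most $s$ modes we determine the sample size up to logarithmic factors at every accuracy: $n\varepsilon^2$ must be of order $sd/\rho^2+\min\{s^2/\rho^4,d^2/\rho^2\}$, with an additional term $d^{3/2}/\rho^2$ for non-interactive mechanisms. For histograms with $s$ unknown bins the minimum is absent. Our interactive test takes two rounds, and our lower bounds allow arbitrary interaction.
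\end{abstract}

\section{Introduction}

\subsection{Background}

Local differential privacy (LDP) requires each individual to randomise their own record before anyone else sees it. The idea goes back to \citet{Warner65} and rests on the definition of \citet{Dwork06}. Its cost is substantial on large alphabets. With $n$ individuals and privacy parameter $\varepsilon\leq1$, a distribution on $d$ categories can be estimated to $L_1$-error $\rho$ only when $n\varepsilon^2$ is of order $d^2/\rho^2$ \citep{DJW18}.

Testing a \emph{simple} null hypothesis is much cheaper. Uniformity can be tested with $n\varepsilon^2\asymp d^{3/2}/\rho^2$ when individuals act independently, and with $n\varepsilon^2\asymp d/\rho^2$ when they share randomness or interact \citep{BB20,ACFST21,ACLST22}.

Many questions about sensitive ordinal data, such as incomes, ages or doses, concern shape instead. One may ask whether frequencies decrease, or whether a second mode reveals a subpopulation. Tests of modality have a long history \citep{Silverman81,HH85}, and their sample complexity has been studied since \citet{BKR04}. Without privacy, \citet{ADK15} show that monotonicity, unimodality and log-concavity are no harder to test than uniformity unless $\rho$ is very small. \citet{CDGR18} treat general shape restrictions, and \citet{CDKL22} settle the case of histograms up to logarithmic factors.

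The corresponding question under LDP has, as far as we know, been open. We are aware of no upper bound other than estimating the whole distribution, and of no lower bound beyond what is inherited from uniformity testing. With interaction these differ by a factor of $d$. The non-private strategy is to learn the null in $\chi^2$-divergence and then test the fit, and it meets a specific obstacle here. Under LDP, an atom of mass about $(n\varepsilon^2)^{-1/2}$ at an unknown location cannot be found, yet it moves the optimal uniformity statistic as much as the hardest alternative does. A unimodal distribution may contain such an atom.

\subsection{Contributions}

We determine the minimax rates for these problems. Write $N=n\varepsilon^2$.
\begin{enumerate}
\item We give one non-interactive test and one two-round test that apply to \emph{any} class of mixtures of $s$ unimodal distributions (Theorem~\ref{thm:upper}). They rest on an inequality that converts accuracy on intervals into accuracy in a weighted $\chi^2$-distance, away from the modes (Proposition~\ref{prop:interp}).
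\item For unimodal classes the tests are optimal up to absolute constants over a wide range of sample sizes, and in this range the composite null is no harder than a simple one (Corollary~\ref{cor:unimodal}).
\item Outside this range the composite null is polynomially harder. Each additional mode has a price, and for large samples the rate passes through two elbows. We prove matching lower bounds, up to logarithmic factors, for fully interactive mechanisms (Theorem~\ref{thm:lower}). The tool is a moment-matching bound that is unaffected by interaction (Proposition~\ref{prop:mm}).
\end{enumerate}
Table~\ref{tab:rates} collects the rates.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{lcc}
\hline\hline
Null hypothesis & Non-interactive & Interactive\\ \hline
Uniform (known) & $\frac{d^{3/4}}{N^{1/2}}$ & $\frac{d^{1/2}}{N^{1/2}}$\\
Monotone, or unimodal & $\frac{d^{3/4}}{N^{1/2}}+\big(\frac1{N^{1/4}}\wedge\frac d{N^{1/2}}\big)$ & $\frac{d^{1/2}}{N^{1/2}}+\big(\frac1{N^{1/4}}\wedge\frac d{N^{1/2}}\big)$\\
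At most $s$ modes & $\frac{d^{3/4}+(sd)^{1/2}}{N^{1/2}}+\big(\frac{s^{1/2}}{N^{1/4}}\wedge\frac d{N^{1/2}}\big)$ & $\frac{(sd)^{1/2}}{N^{1/2}}+\big(\frac{s^{1/2}}{N^{1/4}}\wedge\frac d{N^{1/2}}\big)$\\
Histogram with $s$ bins & $\frac{d^{3/4}+(sd)^{1/2}}{N^{1/2}}$ & $\frac{(sd)^{1/2}}{N^{1/2}}$\\ \hline
\end{tabular}
\caption{Minimax $L_1$-separation radii up to powers of $\log d$. We assume that $d/s$ exceeds an absolute constant, that $N\geq sd$ and, in the non-interactive column, that $N\geq d^{3/2}\log d$. For the first row see \citet{BB20} and \citet{ACFST21,ACLST22}.}
\label{tab:rates}
\end{table}

\subsection{Notation}

Let $[d]=\{1,\dots,d\}$ with $d\geq2$, let $s\in[d]$, and put $J=\lceil\log_2d\rceil$. For $f\in\mathbb R^d$ and $I\subseteq[d]$ we write $f(I)=\sum_{j\in I}f_j$. We set $\nK f=\max_I|f(I)|$, where the maximum runs over intervals of $[d]$, and $\dist(p,\cC)=\inf_{q\in\cC}\|p-q\|_1$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants only, and $a\wedge b=\min(a,b)$. A standard Laplace variable has density $e^{-|x|}/2$. Throughout, $\varepsilon\in(0,1]$ and $N=n\varepsilon^2$.

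\section{Problem Setup}

\subsection{Local Differential Privacy}

Individual $i\in[n]$ holds $X_i\in[d]$. A \emph{non-interactive} mechanism releases independent views $Z_i\sim Q_i(\cdot\mid X_i)$, where $Q_i(\cdot\mid a)\leq e^\varepsilon Q_i(\cdot\mid b)$ for all $a,b\in[d]$. In a \emph{sequentially interactive} mechanism, $Q_i$ may also depend on earlier views and on public randomness. In a \emph{fully interactive} mechanism, individuals may speak repeatedly, provided that the whole transcript is $\varepsilon$-differentially private \citep{JMNR19}.

We call a mechanism \emph{interactive} if the law of its transcript $z$, given the data, has the form
\begin{equation}\label{eq:rect}
Q(\mathrm dz\mid x_1,\dots,x_n)=\prod_{i=1}^nw_i(z,x_i)\,\mu(\mathrm dz),
\qquad 0<w_i(z,a)\leq e^\varepsilon w_i(z,b)\quad\text{for all }a,b\in[d].
\end{equation}
This covers all three models. Indeed, take $\mu=Q(\cdot\mid1,\dots,1)$, and let $w_i(z,a)$ be the likelihood ratio of the messages of individual $i$ when their datum is $a$ rather than $1$.

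\subsection{Shape Constraints}

A non-negative sequence is \emph{unimodal} if it is non-decreasing up to some index, called a mode, and non-increasing thereafter. We consider four classes of distributions on $[d]$.
\begin{itemize}
\item $\cH_s$, $\cD_s$ and $\cM_s$ consist of those $p$ for which $[d]$ can be split into at most $s$ intervals, on each of which $p$ is, respectively, constant, non-increasing or unimodal.
\item $\cU_s$ consists of those $p$ that are sums of $s$ non-negative unimodal sequences.
\end{itemize}
Thus $\cH_s\subseteq\cD_s\subseteq\cM_s\subseteq\cU_s$. The class $\cH_1$ contains only the uniform distribution $p^{\mathrm u}$, the class $\cD_1$ is the monotone class, and $\cM_s$ is the class with at most $s$ modes. Log-concave distributions lie in $\cM_1=\cU_1$.

\subsection{Locally Private Shape Testing}

Let $X_1,\dots,X_n$ be i.i.d.\ from an unknown $p$. For a non-empty class $\cC$ we test
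\[
\mathrm H_0:p\in\cC\qquad\text{against}\qquad\mathrm H_1:\dist(p,\cC)\geq\rho .
\]
The risk of a mechanism together with a test $\phi$ of its transcript is
\[
\sup_{p\in\cC}\P_p(\phi=1)+\sup_{p:\,\dist(p,\cC)\geq\rho}\P_p(\phi=0).
\]
The minimax separation radii $\rNI(\cC)$ and $\rI(\cC)$ are the infima of those $\rho$ for which risk at most $1/2$ is attainable by a non-interactive and an interactive mechanism respectively. Clearly $\rI\leq\rNI$. Our tests have risk at most $1/10$, so a majority vote attains any error level $\delta$ with $O(\log(1/\delta))$ times as many individuals.

\section{General Results on Separation Radii}\label{sec:tools}

\subsection{A Criterion for Upper Bounds}

Under LDP, the masses of all intervals can be estimated simultaneously at almost the parametric rate. The first result shows what this implies for two distributions with few modes. For a distribution $q$ and $\ell\in\mathbb N$, define the weights
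\begin{equation}\label{eq:u}
u_j=\frac1d+\frac{q(W_j)}{\ell},\qquad W_j=\{i\in[d]:|i-j|<\ell\}.
\end{equation}
They satisfy $u_j\geq1/d$ and $\sum_ju_j\leq3$. To treat histograms in parallel, we put $\iota=0$ if $\cC\subseteq\cH_s$ and $\iota=1$ otherwise.

\begin{proposition}\label{prop:interp}
Let $p,q\in\cC\subseteq\cU_s$ satisfy $\nK{p-q}\leq\eta$. There is a set $A$, which is a union of at most $2s$ intervals of length at most $2\ell$ and is empty if $\ell=1$, such that
\[
\sum_{j\notin A}\frac{(p_j-q_j)^2}{u_j}\leq10\,\iota\,s\eta J+\frac{5sd\eta^2J}{\ell}.
\]
\end{proposition}

The proof is in Appendix~\ref{app:interp}. The weights depend on $q$ alone, so they are known to the statistician, whereas $A$ depends on $p$ and is not. The last term is the contribution of undetected atoms, and deleting $A$ divides it by $\ell$. Our interactive test deletes $A$ without locating it, by looking only at a random fraction of the alphabet. Related inequalities, which control the Hellinger distance by discrepancies on intervals, are developed by \citet{CL26} for non-private density estimation.

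\subsection{A Criterion for Lower Bounds}

Put $\omega=1/(8N^{1/2})$. Let $p^{(0)}$ be a distribution, and let $v_1,\dots,v_m\in\mathbb R^d$ each have zero sum and $\|v_j\|_1\leq2$. Define
\begin{equation}\label{eq:family}
p_t=p^{(0)}+\omega\sum_{j=1}^mt_jv_j,\qquad t\in[-1,1]^m .
\end{equation}
Let $\nu_0,\nu_1$ be finitely supported probability measures on $[-1,1]$. Call $t$ \emph{admissible} if $p_{t'}$ is a distribution whenever $t'$ arises from $t$ by replacing at most one coordinate with $0$ or with a support point of $\nu_0$ or $\nu_1$. For $b\in\{0,1\}$, let $P_b$ be the law of the transcript when $t\sim\nu_b^{\otimes m}$ and the data are i.i.d.\ from $p_t$. If $p_t$ is not a distribution, we use $p^{(0)}$ in its place.

\begin{proposition}\label{prop:mm}
Suppose that $\nu_0$ and $\nu_1$ have the same first $L\geq1$ moments. Suppose also that $t$ is admissible with probability at least $1-\delta$ whenever its coordinates are independent and each has law $\nu_0$ or $\nu_1$. Then, for every interactive mechanism,
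\[
\TV(P_0,P_1)\leq m\Big\{2^{-L}\int x^2\,\mathrm d(\nu_0+\nu_1)(x)+\delta\Big\}.
\]
\end{proposition}

The proof is in Appendix~\ref{app:mm}. Moment matching is a classical device for non-smooth problems \citep{LNS99,JN02}. Under LDP it was introduced by \citet{Issartel26}, whose bound for non-interactive mechanisms also needs about $\log_2m$ moments and permits somewhat larger perturbations than ours. Proposition~\ref{prop:mm} allows full interaction. Its second-moment factor also lets sparse priors get by with fewer moments, which is what makes our bounds exact for bounded $s$.

\section{Minimax Rates}

We begin with the upper bounds.

\begin{theorem}\label{thm:upper}
Let $\cC\subseteq\cU_s$ be non-empty. Then $\rI(\cC)\leq\rNI(\cC)\lesssim d/N^{1/2}$. Moreover:

(i) non-interactive mechanisms attain
\[
\rNI(\cC)\lesssim\frac{d^{3/4}+(sd)^{1/2}\log^2d}{N^{1/2}}+\iota\,\frac{s^{1/2}\log^{5/4}d}{N^{1/4}};
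\]

(ii) a sequentially interactive mechanism with two rounds attains
\[
\rI(\cC)\lesssim\frac{(sd)^{1/2}+s\log^{11/2}d}{N^{1/2}}+\iota\,\frac{s^{1/2}\log^{5/4}d}{N^{1/4}}.
\]
\end{theorem}

These are complemented by the following lower bounds.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C_\ast$ such that the following holds whenever $d\geq C_\ast s$, $N\geq sd$ and $\cH_s\subseteq\cC\subseteq\cM_s$.

(i) We have
\[
\rI(\cC)\gtrsim\frac1{\log^2(2s)}\Big(\frac{sd}N\Big)^{1/2}.
\]

(ii) If in addition $\cD_s\subseteq\cC$, then
\[
\rI(\cC)\gtrsim\frac1{\log^2d}\Big(\frac{s^{1/2}}{N^{1/4}}\wedge\frac d{N^{1/2}}\Big).
\]

(iii) If $s\leq d^{1/2}$ and $N\geq d^{3/2}\log d$, then $\rNI(\cC)\gtrsim d^{3/4}/N^{1/2}$.
\end{theorem}

Theorem~\ref{thm:upper} is attained by the procedures of Sections~\ref{sec:ni} and~\ref{sec:int}, which are analysed in Appendix~\ref{app:upper}. Theorem~\ref{thm:lower} is proved in Appendix~\ref{app:lower}. Together they give Table~\ref{tab:rates}, since $d^{3/4}\leq(sd)^{1/2}$ when $s>d^{1/2}$. For $s=1$ we have $\log^{11/2}d\lesssim d^{1/2}$ and $d^{1/2}\log^2d\lesssim d^{3/4}$, so no logarithmic gap remains when the leading term dominates.

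\begin{corollary}\label{cor:unimodal}
Let $d\geq C_\ast$, and let $\cC$ be any class of unimodal distributions that contains $p^{\mathrm u}$. Then
\begin{align*}
\rI(\cC)&\asymp d^{1/2}/N^{1/2}&&\text{for }\ d\leq N\leq d^2/\log^5d,\\
\rNI(\cC)&\asymp d^{3/4}/N^{1/2}&&\text{for }\ d^{3/2}\log d\leq N\leq d^3/\log^5d .
\end{align*}
\end{corollary}

For at most $s$ modes the interactive rate has three regimes, ignoring logarithms. When $N\leq d^2$, the distribution cannot be estimated consistently, but it can be tested at rate $(sd/N)^{1/2}$. When $d^2\leq N\leq d^4/s^2$, the rate is $s^{1/2}N^{-1/4}$ and does not involve the size of the alphabet. Beyond this point testing is as hard as estimation. Comparing the two columns of Table~\ref{tab:rates}, we see that interaction gives a polynomial gain only when $s\ll d^{1/2}$ and $N\ll d^3/s^2$.

\begin{remark}[Comparisons with \citet{CDKL22}]
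Without privacy, testing $\cH_s$ takes about $(sd)^{1/2}/\rho+(s+d^{1/2})/\rho^2$ observations, so the dependence on $s$ fades over a range of accuracies. Under LDP with interaction the three terms merge into $sd/(\rho\varepsilon)^2$, and the factor $s$ is paid at every accuracy. The priors behind Theorem~\ref{thm:lower}(i) follow their idea of hiding a dense perturbation behind a few spikes.
\end{remark}

\begin{remark}[Comparisons with \citet{ADK15}]
Both of our tests follow the testing-by-learning scheme of that paper. Learning in $\chi^2$-divergence is replaced by learning interval masses. Proposition~\ref{prop:interp} shows that this suffices for every subclass of $\cU_s$ at once, so no class-specific estimator is needed.
\end{remark}

\subsection{Testing Procedure (Non-Interactive)}\label{sec:ni}

Both tests start from the same \emph{pilot stage}, which uses at most half of the individuals. It is based on the hierarchical method for range queries \citep[see][]{CKS19}. Let $\eta=C_0J^{3/2}/N^{1/2}$, with $C_0\geq1$ as in Lemma~\ref{lem:pilot}.
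\begin{enumerate}
\item[P1.] Form $J$ groups of $\lfloor n/(2J)\rfloor$ individuals. For $l\in[J]$, split $[2^J]$ into consecutive cells of length $2^{l-1}$. For each such cell $B$, a member of group $l$ releases $\ind\{X\in B\}+(2/\varepsilon)\zeta_B$, where the $\zeta_B$ are independent standard Laplace variables.
\item[P2.] Write each interval $I\subseteq[d]$ as a disjoint union of cells, with at most two of each length. Let $\hat p(I)$ be the sum of the corresponding group averages.
\item[P3.] Search a fixed countable dense subset of $\cC$ for a $q$ with $|q(I)-\hat p(I)|\leq2\eta/3$ for all intervals $I$. If there is none, reject. Otherwise keep the first one found.
\end{enumerate}
For the monotone class, Step P3 can instead be carried out by one linear programme, and for the unimodal class by $d$ of them. The non-interactive test continues as follows.
\begin{enumerate}
\item Form two further groups of $\lfloor n/4\rfloor$ individuals. Each member releases the vector with entries $\ind\{X=j\}+(2/\varepsilon)\zeta_j$, $j\in[d]$. Denote the two group averages by $\hat p'$ and $\hat p''$.
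\item Compute the weights \eqref{eq:u} with $\ell=1$, and the statistic
\[
T=\sum_{j=1}^d\frac{(\hat p'_j-q_j)(\hat p''_j-q_j)}{u_j}.
\]
\item Reject if $T>t_0=C_1\big(d^{3/2}/N+\iota s\eta J+sd\eta^2J\big)$, where $C_1$ is a large absolute constant.
\end{enumerate}
Every release is an instance of the Laplace mechanism with $L_1$-sensitivity $2$, and so is $\varepsilon$-LDP. No release depends on $q$, so the mechanism is non-interactive.

\subsection{Testing Procedure (Interactive)}\label{sec:int}

After the pilot stage, the second round asks each remaining individual for a single bit.
\begin{enumerate}
\item Set $\ell=\lceil JN\eta^2\rceil$ and compute the weights \eqref{eq:u}. Split $[d]$ into consecutive blocks of length $\ell$, the last possibly shorter. Keep each block independently with probability $\theta=1/(600s)$, and let $S$ be the union of the kept blocks.
\item For $k\in[20]$, draw independent uniform signs $\xi_{k,j}$ and publish the function
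\[
g_k(j)=\frac{\xi_{k,j}\ind\{j\in S\}}{(du_j)^{1/2}}\in[-1,1].
\]
\item Form $20$ further groups of $\lfloor n/40\rfloor$ individuals, and let $c_\varepsilon=(e^\varepsilon+1)/(e^\varepsilon-1)$. A member of group $k$ releases $Z\in\{-c_\varepsilon,c_\varepsilon\}$, with $\P(Z=c_\varepsilon\mid X)=\{1+g_k(X)/c_\varepsilon\}/2$.
\item Let $T_k$ be the average in group $k$ minus $\sum_jg_k(j)q_j$. Reject if $\max_k|T_k|>1206\tau$, where $\tau^2=1/N+\iota\eta J/d$.
\end{enumerate}
Step 3 is $\varepsilon$-LDP because $(c_\varepsilon+1)/(c_\varepsilon-1)=e^\varepsilon$.

Letting a pilot estimate determine a bounded query for the second round is due to \citet{BRS23} and \citet{BB20}, and random linear queries are used by \citet{ACFST21}. The subsampling in Step 1 handles the composite null. The set $S$ is sparse enough to miss the unknown modes, and the pilot stage forces any alternative to be spread over so many blocks that $S$ retains its share of the signal. The constants have not been optimised.

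\section{Conclusion}

We have found the minimax rates, up to logarithmic factors, for testing monotonicity, unimodality, a bounded number of modes and piecewise constancy under local privacy. For unimodal classes they are exact over the ranges in Corollary~\ref{cor:unimodal}, and two rounds of interaction are as good as any number.

Several questions remain. We have not determined the logarithmic factors beyond the first elbow, nor the factor in $s$. For the log-concave class, Theorem~\ref{thm:lower}(ii) does not apply, and a faster rate than $N^{-1/4}$ may be possible for large $N$. Our upper bounds cover mixtures, but our lower bounds concern subclasses of $\cM_s$. It would also be of interest to know whether shared randomness alone attains the interactive rates, and what happens for $\varepsilon>1$.

\appendix
\section*{Appendices}

Appendix~\ref{app:tools} proves the two results of Section~\ref{sec:tools}. The lower and upper bounds are then derived in Appendices~\ref{app:lower} and~\ref{app:upper}. Three auxiliary lemmata are proved in Appendix~\ref{app:misc}.

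\section{General Criteria}\label{app:tools}

\subsection{Proof of Proposition~\ref{prop:interp}}\label{app:interp}

\begin{proof}
Write $f=p-q$. Suppose first that $\iota=0$. Then $f$ is constant on each of at most $2s$ intervals that partition $[d]$. Let $A$ be the union of those of length less than $\ell$. On any other such interval $I$ we have $\sum_{j\in I}f_j^2=f(I)^2/|I|\leq\eta^2/\ell$. Since $u_j\geq1/d$, the sum in the statement is at most $2sd\eta^2/\ell$, as required. From now on let $\iota=1$.

\step{Step 1 (Variation of the logarithm)}
Put $\tilde p=p+1/d$ and $\tilde q=q+1/d$. We may write $\tilde p=\sum_{i=1}^sb^{(i)}$, where each $b^{(i)}$ is unimodal with values in $[1/(sd),1+1/(sd)]$. A ratio of sums lies between the smallest and largest of the termwise ratios, so
\[
|\log\tilde p_{j+1}-\log\tilde p_j|\leq\sum_{i=1}^s|\log b^{(i)}_{j+1}-\log b^{(i)}_j|.
\]
Each $\log b^{(i)}$ is unimodal with range at most $\log(1+sd)$. Hence
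\[
\sum_{j<d}|\log\tilde p_{j+1}-\log\tilde p_j|\leq2s\log(1+d^2)\leq5sJ,
\]
and the same holds for $\tilde q$.

\step{Step 2 (Summation by parts)}
Let $\varphi_j=f_j/(\tilde p_j+\tilde q_j)=\tanh\{\frac12\log(\tilde p_j/\tilde q_j)\}$. As $\tanh$ is $1$-Lipschitz, Step 1 gives $\sum_{j<d}|\varphi_{j+1}-\varphi_j|\leq5sJ$. Since $f([d])=0$ and $|f([j])|\leq\eta$,
\begin{equation}\label{eq:lecam}
\sum_{j=1}^d\frac{f_j^2}{\tilde p_j+\tilde q_j}=\sum_{j=1}^df_j\varphi_j=\sum_{j<d}f([j])(\varphi_j-\varphi_{j+1})\leq5s\eta J .
\end{equation}

\step{Step 3 (Changing the weights)}
Fix a mode for each of the $2s$ unimodal components of $p$ and $q$. Let $A$ be the set of points at distance less than $\ell-1$ from one of these modes. It has the stated form, and is empty if $\ell=1$.

Take $j\notin A$ and a component $a$. The $\ell$ consecutive points that start at $j$ and run towards the mode of $a$ lie in $W_j$, and $a$ is at least $a_j$ at each of them. Therefore $a_j\leq a(W_j)/\ell$. Summing over the components, and using $p(W_j)\leq q(W_j)+\eta$ and $u_j\geq1/d$, we obtain
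\[
\tilde p_j+\tilde q_j\leq\frac{p(W_j)+q(W_j)}\ell+\frac2d\leq2u_j+\frac\eta\ell\leq\Big(2+\frac{d\eta}\ell\Big)u_j .
\]
Combining this with \eqref{eq:lecam} proves the result.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mm}}\label{app:mm}

\begin{proof}
We first vary a single coordinate, and then change the coordinates one at a time.

\step{Step 1 (The likelihood ratio in one direction)}
Let $r$ be a distribution, and let $v$ have zero sum and $\|v\|_1\leq2$. Write $\E_r$ for expectation over the transcript when the data are i.i.d.\ from $r$. With $w_i$ as in \eqref{eq:rect}, define
\[
G_i(z)=\frac{\sum_xw_i(z,x)v_x}{\sum_xw_i(z,x)r_x},\qquad
\Lambda(\lambda)=\prod_{i=1}^n(1+\lambda G_i)=\sum_{k=0}^n\Lambda_k\lambda^k,\quad\lambda\in\mathbb C .
\]
The numerator of $G_i$ is at most $\max_xw_i(z,x)-\min_xw_i(z,x)$ in modulus, so $|G_i|\leq e^\varepsilon-1\leq2\varepsilon$. If $r+\lambda v$ is a distribution, then $\Lambda(\lambda)$ is the likelihood ratio of the transcript under $r+\lambda v$ with respect to $r$. Moreover, for \emph{every} real $a$,
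\begin{equation}\label{eq:one}
\E_r\Lambda(a)=\sum_{x\in[d]^n}\prod_{i=1}^n(r+av)_{x_i}\int\prod_{i=1}^nw_i(z,x_i)\,\mu(\mathrm dz)=1,
\end{equation}
because each integral equals $1$ and the entries of $r+av$ sum to $1$.

\step{Step 2 (Bounding the coefficients)}
Let $\lambda=a+\mathrm ib$ with $|\lambda|=2\omega=1/(4N^{1/2})$. Then $|aG_i|\leq1/2$, so
\[
|1+\lambda G_i|^2=(1+aG_i)^2+b^2G_i^2\leq(1+aG_i)^2\exp(4b^2G_i^2).
\]
Since $2b^2\sum_iG_i^2\leq8|\lambda|^2N=1/2$, we get $|\Lambda(\lambda)|\leq e^{1/2}\Lambda(a)$. By \eqref{eq:one}, $\E_r|\Lambda(\lambda)|\leq2$. Cauchy's integral formula on this circle now gives $\E_r|\Lambda_k|\leq2(2\omega)^{-k}$.

Suppose that $r+\omega xv$ is a distribution for every $x$ in the supports of $\nu_0$ and $\nu_1$. The total variation distance between the two resulting mixtures of transcripts is
\begin{equation}\label{eq:single}
\frac12\E_r\Big|\sum_{k>L}\Lambda_k\omega^k\int x^k\,\mathrm d(\nu_0-\nu_1)\Big|
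\leq\sum_{k>L}2^{-k}\int|x|^k\,\mathrm d(\nu_0+\nu_1)
\leq2^{-L}\int x^2\,\mathrm d(\nu_0+\nu_1).
\end{equation}

\step{Step 3 (Interpolating between the priors)}
For $0\leq j\leq m$, let $P^{(j)}$ be the law of the transcript when the first $j$ coordinates of $t$ have law $\nu_1$ and the others have law $\nu_0$. To compare $P^{(j-1)}$ with $P^{(j)}$, condition on $(t_l)_{l\neq j}$. With probability at least $1-\delta$, the hypotheses of \eqref{eq:single} hold for $r=p^{(0)}+\omega\sum_{l\neq j}t_lv_l$ and $v=v_j$. Otherwise we bound the conditional distance by $1$. Convexity of total variation and the triangle inequality complete the proof.
\end{proof}

\section{Lower Bounds}\label{app:lower}

In parts (i) and (ii) we use the family \eqref{eq:family} and the following standard bound. Suppose that $p_t$ lies in $\cC$ with $\nu_0^{\otimes m}$-probability at least $1-\gamma_0$, and that it is a distribution with $\dist(p_t,\cC)\geq\rho$ with $\nu_1^{\otimes m}$-probability at least $1-\gamma_1$. Then every test has risk at least
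\begin{equation}\label{eq:fuzzy}
1-\TV(P_0,P_1)-\gamma_0-\gamma_1 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:lower}(i)}

\begin{proof}
The null prior places a few spikes on a flat background, and the alternative adds small fluctuations throughout.

\step{Step 1 (Construction)}
Let $m=\lfloor d/6\rfloor$ and $p^{(0)}=p^{\mathrm u}$. Let $v_j$ be the point mass at $3j-1$ minus the uniform distribution on $R=\{3m+1,\dots,d\}$. Take $\nu_0,\nu_1$ from Lemma~\ref{lem:priors}(a), with
\[
\kappa=\frac1{10}\Big(\frac sd\Big)^{1/2},\qquad L=\lceil\log_2(2s)\rceil,\qquad h=\frac\kappa{L^2}.
\]
Let $K$ be the number of coordinates of $t$ that exceed $h$. Whenever the coordinates are independent with laws $\nu_0$ or $\nu_1$, we have $\E K\leq3\kappa^2m\leq s/200$.

\step{Step 2 (Indistinguishability)}
As $N\geq sd$, we have $\omega h\leq1/(80d)$. Since $t_j\geq-h$, the entries of $p_t$ outside $R$ are positive. If $K\leq N^{1/2}$, then even after one coordinate is replaced we have
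\[
\omega\sum_jt_j\leq m\omega h+\omega(N^{1/2}+1)\leq\frac12\leq p^{\mathrm u}(R),
\]
so $t$ is admissible. Now $N^{1/2}\geq\max(s,d^{1/2})$, and the Chernoff bound gives
\[
\P(K>N^{1/2})\leq(e/200)^{N^{1/2}}\leq\exp(-4d^{1/2}).
\]
Proposition~\ref{prop:mm} therefore yields $\TV(P_0,P_1)\leq7\kappa^2m2^{-L}+m\exp(-4d^{1/2})\leq0.02$.

\step{Step 3 (Separation)}
Under either prior, Markov's inequality shows that $K<s/4$ with probability at least $0.98$. We work on this event, on which $p_t$ is a distribution.

Under $\nu_0^{\otimes m}$, exactly $K$ coordinates of $t$ are non-zero. If $K=0$ then $p_t=p^{\mathrm u}$. Otherwise $p_t$ has at most $2K+2\leq4K<s$ constant pieces. In both cases $p_t\in\cH_s\subseteq\cC$.

Under $\nu_1^{\otimes m}$, at least $m-s/4$ coordinates equal $\pm h$. For each of them, $\{3j-2,3j-1,3j\}$ is a turn of depth $\omega h$ in the sense of Lemma~\ref{lem:far}. For large $C_\ast$ that lemma gives
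\[
\dist(p_t,\cC)\geq\Big(m-\frac{9s}4\Big)\omega h\geq\frac{m\omega h}2\gtrsim\frac1{L^2}\Big(\frac{sd}N\Big)^{1/2}.
\]
By \eqref{eq:fuzzy}, the risk at separation $m\omega h/2$ is at least $0.94$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}(ii)}

\begin{proof}
Here we perturb $s$ descending staircases whose steps are at the noise level.

\step{Step 1 (Construction)}
Let
\[
k=\lfloor(9s\omega)^{-1/2}\rfloor\wedge\lfloor d/(3s)\rfloor,\qquad m=sk .
\]
Since $s\omega\leq(s/d)^{1/2}/8$, we have $k\geq16$ for large $C_\ast$. Starting from the left end of $[d]$, lay down $3m$ consecutive blocks of length $\lfloor d/(3m)\rfloor$, and give any remaining points mass zero. Group the blocks into $m$ consecutive triples, and the triples into $s$ consecutive runs of $k$.

All our distributions are constant on blocks. If triple $j$ is in position $l\in\{0,\dots,k-1\}$ of its run, then its three blocks receive under $p_t$ the masses
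\begin{equation}\label{eq:stairs}
\beta_l,\qquad\beta_l-\omega t_j,\qquad\beta_l-2\omega+\omega t_j,\qquad\text{where }\beta_l=\beta-2\omega l .
\end{equation}
Here $\beta$ is chosen so that the total mass is $1$. This family has the form \eqref{eq:family}. At $t=0$ no block has mass above $\beta$, so $\beta\geq1/(3m)\geq3\omega k$. Hence all masses in \eqref{eq:stairs} are non-negative for every $t\in[-1,1]^m$, and every $t$ is admissible.

Take $\nu_0,\nu_1$ from Lemma~\ref{lem:priors}(b), with $L=\lceil\log_2(200m)\rceil$ and $h=1/(10L^2)$. Proposition~\ref{prop:mm} gives $\TV(P_0,P_1)\leq2m2^{-L}\leq0.01$.

\step{Step 2 (Separation)}
If $t_j\in[0,1]$, the three masses in \eqref{eq:stairs} are non-increasing, and the last is at least $\beta_{l+1}$. So under $\nu_0^{\otimes m}$, $p_t$ is non-increasing along each run, and $p_t\in\cD_s\subseteq\cC$.

If $t_j=-h$, then triple $j$ is a turn of depth $\omega h$. Under $\nu_1^{\otimes m}$, Hoeffding's inequality shows that there are at least $m/4$ such triples with probability at least $1-e^{-m/8}\geq0.86$. On this event, Lemma~\ref{lem:far} and $m\geq16s$ give
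\[
\dist(p_t,\cC)\geq\Big(\frac m4-2s\Big)\omega h\geq\frac{m\omega h}8\gtrsim\frac{(s\omega)^{1/2}\wedge d\omega}{\log^2d}.
\]
By \eqref{eq:fuzzy}, the risk at separation $m\omega h/8$ is at least $0.85$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}(iii)}

\begin{proof}
We reduce from uniformity testing, in the manner of \citet{CDGR18}. We use Theorem~6 of \citet{BB20}, with a uniform null and risk level $0.6$. It states that, for an absolute constant $c>0$, a non-interactive mechanism on $2n$ individuals cannot attain risk at most $0.6$ for testing $p=p^{\mathrm u}$ against $\|p-p^{\mathrm u}\|_1\geq\rho'$ unless
\[
\rho'\geq c\min\{d^{3/4}(2N)^{-1/2},\ \log^{-1/2}(2d)\}.
\]
When $N\geq d^{3/2}\log d$, the minimum equals its first term.

Let $\phi$ be a non-interactive test of $\cC$ with risk at most $1/2$ at separation $\rho$. Run Steps P1 and P2 on $n$ further individuals. Reject uniformity if $\phi$ rejects or if $|\hat p(I)-p^{\mathrm u}(I)|>\eta/3$ for some interval $I$. By Lemma~\ref{lem:pilot}, this raises the type-I error by at most $0.01$.

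Now let $\|p-p^{\mathrm u}\|_1\geq2\rho+4s\eta$. If $\dist(p,\cC)\geq\rho$, the power guarantee of $\phi$ applies. Otherwise choose $q\in\cC$ with $\|p-q\|_1<\rho$. Since $q\in\cM_s$, we can split $[d]$ into at most $4s$ intervals $I$ on each of which $q-p^{\mathrm u}$ does not change sign. Thus
\[
\|p-p^{\mathrm u}\|_1<\rho+\sum_I|q(I)-p^{\mathrm u}(I)|\leq2\rho+4s\nK{p-p^{\mathrm u}} .
\]
It follows that $\nK{p-p^{\mathrm u}}>\eta$, and we reject with probability at least $0.99$.

The new test has risk at most $0.52$, so $2\rho+4s\eta\geq cd^{3/4}(2N)^{-1/2}$. Finally, $s\eta\leq C_0d^{1/2}J^{3/2}N^{-1/2}$, so $4s\eta$ is at most half of the right-hand side when $d\geq C_\ast$ and $C_\ast$ is large.
\end{proof}

\section{Upper Bounds}\label{app:upper}

For the first claim of Theorem~\ref{thm:upper}, let every individual release the vector in Step~1 of Section~\ref{sec:ni}. Each entry has variance at most $9/\varepsilon^2$, so the average $\bar p$ satisfies $\E\|\bar p-p\|_1\leq3d/N^{1/2}$. Reject if $\dist(\bar p,\cC)\geq\rho/2$. By Markov's inequality the risk is at most $12d/(\rho N^{1/2})$, which proves the claim.

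In parts (i) and (ii) we may assume that $N$ exceeds a large multiple of $d$, since otherwise the stated bounds exceed $2$ and the alternative is empty. In particular all groups are non-empty, and rounding their sizes loses at most a factor of $2$.

We condition on the pilot stage and assume that the event of Lemma~\ref{lem:pilot} occurs, which adds $0.01$ to each error probability. Under $\mathrm H_0$, Step P3 then finds some $q$. Whenever it does so, $f=p-q$ satisfies $\nK f\leq\eta$. Under $\mathrm H_1$, either Step P3 rejects, or $\|f\|_1\geq\rho$ because $q\in\cC$.

\subsection{Non-Interactive Method}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(i)]
Put $D=\mathrm{diag}(1/u_j)\preceq dI$ and $\Delta=f^TDf$. The errors $e'=\hat p'-p$ and $e''=\hat p''-p$ are independent and centred, with common covariance matrix $\Sigma\preceq(72/N)I$. Since
\[
T=\Delta+f^TD(e'+e'')+e'^TDe'',
\]
we have $\E T=\Delta$ and
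\[
\mathrm{Var}(T)=2f^TD\Sigma Df+\mathrm{tr}(D\Sigma D\Sigma)\leq\frac{144d\Delta}N+\frac{72^2d^3}{N^2}.
\]
As $d^{3/2}/N\leq t_0/C_1$, this is at most $\max(\Delta,t_0)^2/200$ for large $C_1$.

Under $\mathrm H_0$, Proposition~\ref{prop:interp} with $\ell=1$ gives $\Delta\leq t_0/2$ once $C_1\geq20$. Under $\mathrm H_1$, the Cauchy--Schwarz inequality gives $\Delta\geq\|f\|_1^2/\sum_ju_j\geq\rho^2/3$, which is at least $2t_0$ if $\rho^2\geq6t_0$. In either case Chebyshev's inequality bounds the error probability by $0.02$. Substituting the value of $\eta$ into $(6t_0)^{1/2}$ gives the stated bound.
\end{proof}

\subsection{Interactive Method}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(ii)]
Write $\mu_k=\sum_jg_k(j)f_j$.

\step{Step 1 (Privacy noise)}
Given $S$ and the signs, $T_k$ has mean $\mu_k$ and variance at most $80c_\varepsilon^2/n\leq720/N$, because $c_\varepsilon\leq3/\varepsilon$. By Chebyshev's inequality and a union bound, with probability at least $0.99$,
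\begin{equation}\label{eq:noise}
\max_k|T_k-\mu_k|\leq1200N^{-1/2}\leq1200\tau .
\end{equation}

\step{Step 2 (Type-I error)}
Let $A$ be as in Proposition~\ref{prop:interp}. It meets at most $6s$ blocks, so $\P(S\cap A\neq\emptyset)\leq6s\theta=0.01$. If $S\cap A=\emptyset$, then $\mu_k$ equals $\mu_k'=\sum_{j\notin A}g_k(j)f_j$. Averaging over the signs and over $S$, and using $\ell\geq JN\eta^2$, we find
\[
\E[(\mu'_k)^2]=\frac\theta d\sum_{j\notin A}\frac{f_j^2}{u_j}\leq\frac{\iota\eta J}{60d}+\frac{\eta^2J}{120\ell}\leq\frac{\tau^2}{60}.
\]
Therefore $\P(\max_k|\mu'_k|>6\tau)\leq20/(60\cdot36)<0.01$. Together with \eqref{eq:noise} and the pilot stage, this bounds the type-I error by $0.04$.

\step{Step 3 (Subsampling retains the signal)}
Suppose that $\|f\|_1\geq\rho\geq400\ell\eta/\theta$, and let $Y=\sum_{j\in S}|f_j|$. Since $|f_j|\leq\eta$, each block contributes at most $\ell\eta$ to $\|f\|_1$. Hence
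\[
\E Y=\theta\|f\|_1,\qquad\mathrm{Var}(Y)\leq\theta\ell\eta\|f\|_1 .
\]
Chebyshev's inequality shows that $Y\geq\theta\rho/2$ with probability at least $0.99$. Markov's inequality shows that $u(S)\leq300\theta$ with probability at least $0.99$. On these two events, the Cauchy--Schwarz inequality gives
\[
V:=\sum_{j\in S}\frac{f_j^2}{du_j}\geq\frac{Y^2}{d\,u(S)}\geq\frac{\theta\rho^2}{1200d}.
\]

\step{Step 4 (Type-II error)}
Given $S$, the $\mu_k$ are independent Rademacher sums, with variance $V$ and fourth moment at most $3V^2$. The Paley--Zygmund inequality gives $\P(\mu_k^2>V/4\mid S)\geq3/16$. So $\max_k|\mu_k|>V^{1/2}/2$, except with probability $(13/16)^{20}<0.02$. By \eqref{eq:noise}, the test then rejects provided that $V^{1/2}/2\geq2406\tau$.

The type-II error is therefore at most $0.06$ whenever $\rho$ exceeds a large multiple of
\[
(sd)^{1/2}\tau+s\ell\eta\asymp\Big(\frac{sd}N\Big)^{1/2}+\iota(s\eta J)^{1/2}+s\ell\eta .
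\]
Since $\eta\asymp J^{3/2}N^{-1/2}$ and $\ell\asymp J^4$, this is the stated bound.
\end{proof}

\section{Technical Lemmata}\label{app:misc}

\subsection{Estimating Interval Masses}

\begin{lemma}\label{lem:pilot}
There is an absolute constant $C_0\geq1$ such that, if $n\geq4J$, then with probability at least $0.99$ we have $|\hat p(I)-p(I)|\leq\eta/3$ for all intervals $I\subseteq[d]$.
\end{lemma}

\begin{proof}
Let $n'=\lfloor n/(2J)\rfloor\asymp n/J$. For fixed $I$, the quantity $n'\{\hat p(I)-p(I)\}$ is a sum of $Jn'$ independent centred terms, one for each individual. Each term consists of a centred indicator and at most two Laplace variables of scale $2/\varepsilon$, so its sub-exponential norm is $O(1/\varepsilon)$. By Bernstein's inequality \citep[Theorem~2.8.1]{Vershynin18}, with probability at least $1-2e^{-x}$,
\[
|\hat p(I)-p(I)|\lesssim\frac{(Jn'x)^{1/2}+x}{n'\varepsilon}.
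\]
Take $x=\log(200d^2)\asymp J$ and apply a union bound over the at most $d^2$ intervals.
\end{proof}

\subsection{Distance to Distributions with Few Modes}

A \emph{turn of depth $a$} for $p$ is an interval made of three consecutive blocks of equal length, such that the $p$-mass of the middle block either exceeds that of both outer blocks by at least $a$, or falls short of both by at least $a$.

\begin{lemma}\label{lem:far}
If $p$ has $k$ disjoint turns of depth $a$, then $\dist(p,\cM_s)\geq(k-2s)a$.
\end{lemma}

\begin{proof}
Any $q\in\cM_s$ is monotone on each of at most $2s$ intervals that partition $[d]$, and hence on at least $k-2s$ of the turns. On such a turn, the $q$-mass of the middle block $B$ lies between those of the outer blocks. So for one outer block $B'$ we have $|\{p(B)-p(B')\}-\{q(B)-q(B')\}|\geq a$. This turn contributes at least $a$ to $\|p-q\|_1$.
\end{proof}

\subsection{Priors with Matching Moments}

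\begin{lemma}\label{lem:priors}
Let $L\in\mathbb N$. In each of the following cases there are finitely supported probability measures $\nu_0$ on $[0,1]$ and $\nu_1$ on $[-1,1]$, with the same first $L$ moments, that have the stated properties.

(a) For $\kappa\in(0,1/10]$ and $h=\kappa/L^2$, the measure $\nu_0$ is supported on $\{0\}\cup(h,1]$ and $\nu_1$ on $\{-h,h\}\cup(h,1]$. Both give mass at most $3\kappa^2$ to $(h,1]$. In particular, $\int x^2\,\mathrm d(\nu_0+\nu_1)\leq7\kappa^2$.

(b) For $h=1/(10L^2)$, we have $\nu_1(\{-h\})\geq1/2$.
\end{lemma}

\begin{proof}
Let $y_i=i^2/L^2$ for $i\in[L]$. By Lagrange interpolation, every polynomial $R$ of degree less than $L$ satisfies
\begin{equation}\label{eq:lagrange}
R(0)=\sum_{i=1}^L\gamma_iR(y_i),\qquad\gamma_i=\prod_{l\neq i}\frac{l^2}{l^2-i^2},\qquad|\gamma_i|=\frac{2(L!)^2}{(L-i)!\,(L+i)!}\leq2 .
\end{equation}
In each case we construct a signed measure $\sigma$ that annihilates all polynomials $P$ of degree at most $L$. Its positive and negative parts then have the same total mass $Z$, and we set $\nu_1=\sigma^+/Z$ and $\nu_0=\sigma^-/Z$.

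\step{Case (a)}
Write $P(y)=P_1(y)+(y^2-h^2)R(y)$, where
\[
P_1(y)=\frac12\Big(1+\frac yh\Big)P(h)+\frac12\Big(1-\frac yh\Big)P(-h).
\]
Applying \eqref{eq:lagrange} to $R$ gives $P_1(0)-P(0)=\sum_ic_i\{P(y_i)-P_1(y_i)\}$, with $c_i=\gamma_ih^2/(y_i^2-h^2)$. So we may take
\[
\sigma=a_+\delta_h+a_-\delta_{-h}-\delta_0-\sum_ic_i\delta_{y_i},\qquad
a_\pm=\frac12+\frac12\sum_ic_i\Big(1\pm\frac{y_i}h\Big).
\]
We have
\[
\sum_i|c_i|\leq\sum_i\frac{2\kappa^2}{i^4-\kappa^2}\leq3\kappa^2,\qquad
\sum_i\Big|c_i\Big(1\pm\frac{y_i}h\Big)\Big|\leq\sum_i\frac{2\kappa}{i^2-\kappa}\leq\frac12 .
\]
Hence $a_\pm>0$ and $Z\geq1$, and the claims follow.

\step{Case (b)}
Write $P(y)=P(-h)+(y+h)R(y)$. Now \eqref{eq:lagrange} gives $P(0)-P(-h)=\sum_ic_i\{P(y_i)-P(-h)\}$, with $c_i=\gamma_ih/(y_i+h)$. So we may take
\[
\sigma=\Big(1-\sum_ic_i\Big)\delta_{-h}+\sum_ic_i\delta_{y_i}-\delta_0 .
\]
Here $\sum_i|c_i|\leq\sum_i1/(5i^2)\leq1/3$. Thus $\sigma(\{-h\})\geq2/3$, and $\sigma^-$ is supported on $[0,1]$ with mass $Z\leq4/3$. It follows that $\nu_1(\{-h\})\geq1/2$.
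\end{proof}

\end{document}
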